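# Minimum length path decompositions of width four

Claude

*Autonomous unpublished manuscript*

**Abstract.** For fixed $k$, we consider the problem of finding a path decomposition of width at most $k$ with as few bags as possible. Dereniowski, Kubiak and Zwols showed that it is polynomial for $k\le3$, NP-hard for $k\ge4$, and NP-hard on connected graphs for $k\ge5$. They left open the case of connected graphs and $k=4$.

We prove that the problem is NP-hard for every $k\ge 4$, even on trees. For connected $n$-vertex graphs and $k=4$ we give an algorithm with running time $2^{O(\sqrt n)}$, improving the earlier bound $2^{O(n/\log n)}$. For general graphs with $k\ge4$, and for connected graphs with $k\ge5$, we show that there is no polynomial-time approximation scheme unless P = NP. The sizes of our reductions from 3-SAT match these running times.

## 1 Introduction

Path decompositions go back to the work of Robertson and Seymour on graph minors [11]. For fixed $k$, a decomposition of width at most $k$ can be found in linear time whenever one exists [1]. The situation changes when the number of bags must also be minimized.

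Dereniowski, Kubiak and Zwols [4] solved this problem in polynomial time for $k\le3$ and proved it NP-hard for $k\ge4$. Their hard instances are disconnected, and connecting them raises the width to $5$. The complexity for connected graphs and $k=4$ is the first open problem of their paper.

Li, Moataz, Nisse and Suchan [10] obtained similar hardness results for tree decompositions. Bodlaender and Nederlof [2] solved both problems in time $2^{O(n/\log n)}$ for every fixed $k$. They also showed that, for $k\ge39$, a running time of $2^{o(n/\log n)}$ would give a subexponential algorithm for 3-SAT. Bodlaender and van der Zanden [3] lowered this threshold to $k\ge16$. We know of no earlier answer to the question of [4], and of no inapproximability result for fixed $k$.

### 1.1 Preliminaries

Graphs are simple, and we identify an induced subgraph with its vertex set. We write $N(H)$ for the set of vertices outside $H$ that have a neighbor in $H$.

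A *path decomposition* of $G$ is a sequence $(X_1,\dots,X_l)$ of vertex sets, called *bags*, such that every vertex and every edge lies in a bag, and the bags containing any given vertex are consecutive. Its *length* is $l$ and its *width* is $\max_t|X_t|-1$. Let $\ell_k(G)$ be the least length of a path decomposition of width at most $k$, or $\infty$ if there is none. As in [4], $\mathrm{MLPD}_k$ is the problem of finding such a shortest decomposition, and $\mathrm{LCPD}_k$ asks whether $\ell_k(G)\le l$ for given $G$ and $l$. The latter is in NP, since a shortest decomposition has at most $|V(G)|$ bags.

We denote by $\alpha(H)$ and $\beta(H)$ the indices of the first and last bags meeting $H$. We use the following standard facts without further mention.

**Observation 1.1.** *Every clique lies in a bag. If $H$ is connected, then the bags meeting $H$ are consecutive, and any two adjacent ones share a vertex of $H$.*

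A CNF formula with $\nu$ variables is *sparse* if each literal occurs at most twice and there are at most $2\nu$ clauses, all nonempty. A 3-CNF formula with $m$ clauses can be turned into an equisatisfiable sparse formula with $\nu\le3m$. One gives each occurrence its own variable and links the copies of each old variable by a cycle of implications [13].

Feige [6] showed that, for some constant $\rho_0>0$, it is NP-hard to distinguish satisfiable 3-CNF formulas from those in which every assignment violates a fraction $\rho_0$ of the clauses, even if each variable occurs exactly five times. For such a formula, an assignment violating $r$ clauses of its sparse version yields one violating at most $5r$ original clauses. This gives the following.

**Observation 1.2.** *For some $\rho>0$ it is NP-hard to distinguish satisfiable sparse formulas from those in which every assignment violates at least $\rho\nu$ clauses.*

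### 1.2 Overview of the results and organization of the paper

Table 1 summarizes the results. The entries "no PTAS" assume P ≠ NP.

| | Connected graphs | General graphs |
|---|---|---|
| $k\le3$ | polynomial [4] | polynomial [4] |
| $k=4$ | NP-hard on trees (Theorem 2.7); time $2^{O(\sqrt n)}$ (Theorem 4.1) | no PTAS (Theorem 3.5); time $2^{O(n/\log n)}$ [2] |
| $k\ge5$ | NP-hard on trees (Theorem 2.7); no PTAS (Theorem 3.5); time $2^{O(n/\log n)}$ [2] | no PTAS (Theorem 3.5); time $2^{O(n/\log n)}$ [2] |

*Table 1: The complexity of $\mathrm{MLPD}_k$.*

Section 2 turns a 3-CNF formula with $m$ clauses into a tree with $O(m^2)$ vertices. Section 3 turns it into a graph with $O(m\log m)$ vertices and proves inapproximability. Section 4 gives the algorithm.

Consequently, replacing $O$ by $o$ in any exponent of Table 1 would solve 3-SAT in time $2^{o(m)}$. This lowers the threshold $16$ of [3] to $4$, and to $5$ for connected graphs. Under the Exponential Time Hypothesis (see [9]), all exponents in the table are therefore optimal up to constant factors. Gaspers [7] reports that two recent preprints claim to refute that hypothesis. We have not examined these claims. If they are correct, this evidence of optimality disappears, as does that of [2, 3]. None of our theorems assumes the hypothesis.

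## 2 $\mathrm{MLPD}_k$ is NP-hard for trees, $k\ge4$

The reduction in [4] makes a long path use the spare room in the bags of other components. We keep this idea, but one place in each bag is now lost to a vertex that connects those components. To compensate, we force the path to be present throughout.

Let $T_0$ be a single vertex, and let $T_h$ consist of a root adjacent to the roots of three copies of $T_{h-1}$. Part (i) of the next lemma is classical; see [5].

**Lemma 2.1.**

(i) *$T_h$ has a path decomposition of width $h$ and length $3^h$ with the root in every bag, and none of smaller width.*

(ii) *Let a tree $G$ contain disjoint copies $A,B$ of $T_h$, each attached to the rest by one edge. Every path decomposition of $G$ of width at most $h$ has a nonempty bag contained in $A$ and one contained in $B$. All bags meeting $G-(A\cup B)$ lie strictly between these two.*

*Proof.* (i) For the upper bound, concatenate the decompositions of the three copies and add the root to each bag. For the lower bound, by induction each copy has a bag containing $h$ of its vertices. The middle one of these bags also meets the connected subgraph formed by the root and the other two copies.

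(ii) The two bags exist by (i). The connected graph $G-A$ avoids the first, so it lies entirely on the side containing the second. The argument for $G-B$ is symmetric. ∎

**Lemma 2.2.** *Let $G$ be a tree and $h\ge1$. Obtain $G'$ by adding a vertex $v$ adjacent to one vertex of $G$ and to the roots of two new copies $A,B$ of $T_h$. Then*
$$\ell_{h-1}(G)\le\ell_h(G')\le\ell_{h-1}(G)+2(3^h+1).$$

*Proof.* By Lemma 2.1(ii), every bag meeting $G$ also meets the connected set $A\cup\{v\}\cup B$. This gives the first inequality. For the second, add $v$ to all bags of a decomposition of $G$. At each end append a bag consisting of $v$ and a root, and then the decomposition from Lemma 2.1(i). ∎

It thus suffices to prove hardness for $k=4$ with an arbitrary constant additive gap. We reduce from the following problem, which we call *Marked Sums*. The input consists of positive integers $w_1,\dots,w_N$ with sum $L$ and a set $M\subseteq\{1,\dots,L-1\}$ of *marks*. The question is whether $[0,L]$ can be cut at marks into intervals whose lengths are $w_1,\dots,w_N$ in some order.

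**Lemma 2.3.** *A sparse formula can be transformed in polynomial time into an equivalent instance of Marked Sums with $L=O(\nu^2)$.*

*Proof.* Let the formula have $m\le2\nu$ clauses. Give the positive literal of the $i$-th variable the labels $4i,4i+3$, and the negative literal the labels $4i+1,4i+2$. Assign to the occurrences of each literal distinct labels of that literal. Put $R=6(4\nu+3)$. The lengths are $R+p$ and $R-p$ for each of the $4\nu$ labels $p$, together with $4\nu-1$ copies of $2R$.

We form $4\nu$ intervals called *bins*, measuring marks from the left end of each bin:

- for each $i$, a bin of length $2R+8i+3$ with marks $R+4i$ and $R+4i+1$;
- for each $i$, a bin of length $2R-8i-3$ with marks $R-4i$ and $R-4i-1$;
- for each clause, a bin of length $2R$ with a mark $R+p$ for the label $p$ of each of its occurrences;
- $2\nu-m$ bins of length $2R$ with marks $R+p$ for all labels $p$.

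Place the bins in a row, with a separator of length $2R$ between any two consecutive bins. Mark the ends of each separator and none of its inner points. The total length equals the sum of the given lengths.

In a solution, each separator must be one interval, and this uses up the lengths $2R$. The other lengths lie in $[5R/6,7R/6]$, so each bin is cut into exactly two intervals. The first bin of variable $i$ thus uses the lengths $R+p$ for both labels of one literal. Declare that literal false. Each clause bin uses a remaining length $R+p$, which belongs to a true literal of the clause.

Conversely, given a satisfying assignment, fill the two bins of each variable using the labels of its false literal. The other labels give $2\nu$ pairs $(R+p,R-p)$. Each clause takes the pair of one true occurrence, and the remaining pairs fill the last group of bins. ∎

Fix an integer $C\ge1$, and put $g=C+1$ and $K=16g+2$. Given an instance of Marked Sums, multiply all lengths and marks by $K$, keeping the notation $w_i,L,M$. We build a tree $G$ as follows.

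- The *frame* is a path $x_0x_1\dots x_L$. Its ends $x_0$ and $x_L$ are adjacent to the roots of copies $A$ and $B$ of $T_4$, respectively.
- For each $p\in M$, the *wall* at $p$ consists of $g$ paths $abc$, each with $a$ adjacent to $x_p$. The $2g$ edges of the form $ab$ or $bc$ are its *wall edges*.
- A vertex $s$ is adjacent to $x_0$ and to the roots of two copies $A',B'$ of $T_3$.
- For each $i$, the *item* $H_i$ has a *spine* $z_0z_1\dots z_{w_i}$, with $z_0$ adjacent to $s$. At each spine vertex $z$ it has five pendant paths $zuv$, whose edges $uv$ are called *feet*.

Spine edges and feet are the *counted edges*. There are $6L+5N$ of them. The tree has $O(L)$ vertices. Put
$$l_0=6L+5N+2g|M|-g(N-1).$$

**Lemma 2.4.** *If the instance has a solution, then $\ell_4(G)\le l_0+220$.*

*Proof.* Take the items in the order of the solution. If $H_i$ corresponds to $[p,p+w_i]$, write the following bags for $q=0,\dots,w_i$:

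1. the bag $\{s,x_{p+q},z_q,u,v\}$ for each foot $uv$ at $z_q$;
2. if $0<q<w_i$ and $p+q\in M$, the bags $\{s,x_{p+q},z_q,a,b\}$ and $\{s,x_{p+q},z_q,b,c\}$ for each path of that wall;
3. if $q<w_i$, the bag $\{s,x_{p+q},x_{p+q+1},z_q,z_{q+1}\}$.

Between two items whose intervals meet at $p$, write $\{s,x_p,a,b,c\}$ for each path of the wall at $p$. This gives $l_0$ bags.

In front of them place, in this order: the $81$ bags of $A$; a bag with $x_0$ and the root of $A$; the $27$ bags of $A'$ with $x_0$ added; and a bag with $x_0$, $s$ and the root of $A'$. Append $110$ bags symmetrically for $B'$ and $B$, using $x_L$. Every edge is covered and every vertex occupies consecutive bags. ∎

For the converse, fix a path decomposition of $G$ of width at most $4$. Let
$$\Phi=A\cup B\cup\{x_0,\dots,x_L\},\qquad \Sigma=A'\cup B'\cup\{s\}.$$
By Lemma 2.1(ii), every bag containing a vertex outside $A\cup B$ meets $\Phi$. We may assume that the bag contained in $A$ comes before the one contained in $B$. The decomposition induced on $\Sigma$ and the items now has width at most $3$, so Lemma 2.1(ii) also applies to $A',B'$. Hence there is an interval $J$ of bags, all meeting $\Sigma$, which includes every bag that meets an item. In particular, no bag has more than three item vertices.

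For each edge choose a bag containing it, called its *home*. A frame edge is *carried* by $H_i$ if its home is also the home of a counted edge of $H_i$. Such a bag consists of these two edges and one vertex of $\Sigma$.

**Lemma 2.5.**

(i) *No bag contains two counted edges.*

(ii) *$H_i$ carries at most $w_i+4$ frame edges.*

(iii) *Let $p\in M$, and let $e$ be a carried edge not incident with $x_p$. If $e$ lies to the right of $x_p$ on the frame, its home comes after all bags meeting the wall at $p$. Otherwise it comes before all of them.*

*Proof.* (i) Let $z$ be a spine vertex. If the home of a foot $uv$ at $z$ does not contain $z$, then $u$ lies in $X_{\alpha(z)}$ or $X_{\beta(z)}$. This happens for at most four feet. So some bag $Z_z$ has as its item vertices exactly $z$ and a foot.

Two counted edges in one bag $X$ would be consecutive spine edges, with vertices $z,z',z''$. Two of the bags $Z_z,Z_{z'},Z_{z''}$ lie on the same side of $X$. The nearer one must then contain the spine vertex of the farther one, a contradiction.

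(ii) If the home of a foot $uv$ contains a frame edge, it contains no spine vertex. Then $u$ lies in the first or last bag meeting the spine of $H_i$. This happens for at most four feet, and there are $w_i$ spine edges.

(iii) In the first case, $A$, the vertices $x_0,\dots,x_p$ and the wall form a connected set that avoids the home of $e$ and meets an earlier bag. The second case is symmetric. ∎

**Lemma 2.6.** *If $\ell_4(G)\le l_0+C$, then the instance has a solution.*

*Proof.* Take a decomposition with at most $l_0+C$ bags. A wall is *closed* if the home of each of its wall edges meets an item, and *open* otherwise. An open wall is *exposed* if one of these homes lies outside $J$.

Suppose there are $r$ open walls. They cut the frame into $r+1$ *segments*, whose lengths are positive multiples of $K$. An item *serves* a segment if it carries an edge of it other than the first or the last. Let $y$ be the number of segments served by no item.

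No item serves two segments. Otherwise, by Lemma 2.5(iii), an open wall between them would give a bag without item vertices between two bags meeting that item. Hence $r+1\le N+y$. If a wall has a home before $J$, then by Lemma 2.5(iii) the segment to its left is not served. The same holds symmetrically after $J$. So at most $2y$ walls are exposed. Finally, the number $f$ of frame edges that are not carried is at least $(K-2)y$.

Give weight $1$ to counted edges and to wall edges of closed walls. Give weight $1/2$ to wall edges of open walls that are not exposed, and weight $1/4$ to frame edges that are not carried. All other edges have weight $0$. Each bag is home to total weight at most $1$:

- The home of a counted edge meets $\Phi$ and $\Sigma$, so it has no room for a wall edge. Any frame edge with this home is carried.
- The home of an edge of a closed wall is filled by that edge, an item vertex, and one vertex from each of $\Phi$ and $\Sigma$.
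- The home of an edge of weight $1/2$ meets $\Phi$ and $\Sigma$. It has room for at most one more wall or frame edge, which has weight at most $1/2$.
- In any other bag only frame edges contribute, and there are at most four of them.

The total weight is at least $6L+5N+2g|M|-gr-2gy+f/4$. Comparing it with $l_0+C$ gives
$$C\ \ge\ g(N-1-r)-2gy+f/4\ \ge\ -3gy+(K-2)y/4\ =\ gy.$$
As $g>C$, we get $y=0$ and thus $r\le N-1$. The first inequality then gives $r=N-1$ and $f\le4C$.

So serving is a bijection between items and segments. The segment served by $H_i$ has length at most $2+(w_i+4)+4C<w_i+K$, and hence at most $w_i$. Both the segment lengths and the $w_i$ sum to $L$, so equality holds for every $i$. The positions of the open walls form a solution. ∎

Given $k\ge4$, take $C=220+\sum_{h=5}^k2(3^h+1)$ and apply Lemma 2.2 for $h=5,\dots,k$. By Lemmas 2.3, 2.4 and 2.6, the resulting tree has $\ell_k\le l_0+C$ exactly when the formula is satisfiable. We have proved the following.

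**Theorem 2.7.** *For every fixed $k\ge4$, $\mathrm{LCPD}_k$ is NP-complete on trees. A 3-CNF formula with $m$ clauses reduces in polynomial time to a tree with $O(m^2)$ vertices.* ∎

## 3 $\mathrm{MLPD}_k$ is hard to approximate, $k\ge4$

As in [2, 3], we pass through a problem on strings, and as in [3] we encode names by palindromes of logarithmic length. The graphs adapt the chains of cliques of [4].

An *arrangement* of a list of words is their concatenation in some order, where each word may be reversed. A *factor* of a word is a contiguous subword.

Given a sparse formula with $m$ clauses, take letters $a$ and $\#$, a letter $V$ for each variable, and a letter $W$ for each occurrence. For a literal with variable $V$ and occurrences $W,W'$, form the block $WaVaW'$, omitting the letters of missing occurrences. For a clause with occurrences $W_1,\dots,W_h$, form the block $W_1aW_2a\dots aW_h$. Let $w$ be the concatenation of all blocks, separated by $\#$. Then $|w|=O(\nu)$, and adjacent letters of $w$ differ.

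The *tiles* are the words $V$ and $aVa$ for each variable, $W$ and $Wa$ for each occurrence, $2\nu-m$ copies of $a$, and one $\#$ for each separator. Each letter appears as often in the tiles as in $w$.

**Lemma 3.1.** *If the formula is satisfiable, then $w$ is an arrangement of the tiles. If all but $r$ tiles can be placed, possibly reversed, on disjoint factors of $w$, then some assignment violates at most $4r$ clauses.*

*Proof.* Given a satisfying assignment, put $V$ in the block of the true literal and $aVa$ in that of the false literal. Choose a true occurrence in each clause. For it, put $W$ in the clause block and $Wa$ in the literal block. For the other occurrences do the opposite, with the $a$ of $Wa$ facing the chosen occurrence. The one-letter tiles cover the rest.

Conversely, declare a literal false if $aVa$ is placed in its block, and complete the assignment arbitrarily. Consider a clause for which the tiles $W$ and $Wa$ of its occurrences and the tiles $aVa$ of its variables are all placed. This excludes at most $4r$ clauses. The clause block has fewer letters $a$ than occurrences, so one of its tiles $Wa$ lies in a literal block. There it covers an $a$ next to $V$, so that literal is true. ∎

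Call a binary word *padded* if it starts and ends with five zeros and has at least five zeros between any two ones. The next lemma is a greedy construction of the kind used for insertion-deletion codes [12].

**Lemma 3.2.** *There is a constant $0<\delta\le1/10$ with the following property. For an alphabet of size $h\ge2$, one can find in time polynomial in $h$ padded palindromes of a common length $\lambda=O(\log h)$, one for each letter. No two of them have factors, both of length at least $\lambda/10$, that differ by at most $\delta\lambda$ insertions and deletions.*

*Proof.* Let $q$ be a multiple of $10$ and put $\lambda=22q$. For each $u\in\{0,1\}^q$, form a candidate by writing $u$ followed by its reverse and replacing each bit $b$ by $0^5b0^5$. Prescribing a factor of length at least $\lambda/10$ at a given position fixes at least $q/10$ bits of $u$.

From one word of length at most $\lambda$, at most $\sum_{i\le\delta\lambda}\binom{2\lambda}{i}3^i$ words arise by at most $\delta\lambda$ insertions and deletions. For small $\delta$ this is at most $2^{q/25}$. A chosen candidate thus rules out at most $\lambda^32^{q/25}2^{9q/10}$ candidates, which is at most $2^{19q/20}$ for large $q$. The greedy algorithm therefore finds at least $2^{q/20}$ words, and $q=O(\log h)$ suffices. ∎

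Replace every letter by its codeword. This turns $w$ into a binary word $\bar w$ and the tiles into binary words $t_1,\dots,t_N$. Since codewords are palindromes, encoding commutes with reversal.

**Lemma 3.3.** *If $\bar w$ and an arrangement of $t_1,\dots,t_N$ have a common subsequence of length $|\bar w|-\Delta$, then all but $2\Delta/(\delta\lambda)$ tiles can be placed on disjoint factors of $w$.*

*Proof.* View the subsequence as an order-preserving matching of positions. The *defect* of a tile is the number of its unmatched positions, plus the number of unmatched positions of $\bar w$ between its first and last partners. The defects sum to at most $2\Delta$. Discard the tiles with defect greater than $\delta\lambda$.

Consider a letter $\gamma$ of a remaining tile. At least $0.9\lambda$ positions of its codeword are matched. Their partners lie in a factor of length at most $1.1\lambda$, which meets at most three codewords of $\bar w$. By Lemma 3.2, any of these that receives at least $\lambda/10$ partners encodes $\gamma$. Two such codewords would have to be adjacent, but adjacent letters of $w$ differ. So there is exactly one, and it receives more than $\lambda/2$ partners. Place $\gamma$ there.

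No two letters get the same place. Consecutive letters of a tile get adjacent places, since a codeword between them would have more than $0.8\lambda$ unmatched positions. ∎

A *chain* is a union of cliques $C_1,C_2,\dots$ in which consecutive cliques share one vertex and all other pairs are disjoint. Let $G$ be the disjoint union of the following chains.

- The *frame* has a $K_2$ for each zero and a $K_3$ for each one of $\bar w$, in order.
- The $i$-th *item* has a $K_3$ for each zero and a $K_2$ for each one of $t_i$, in order, with a $K_4$ inserted between any two of these.

Let $l$ be the number of these cliques that have at least three vertices. Both $l$ and $|V(G)|$ are $O(\nu\lambda)$.

**Lemma 3.4.** *If $\bar w$ is an arrangement of $t_1,\dots,t_N$, then $\ell_4(G)\le l$. If $\ell_4(G)\le l+d$ with $d\ge0$, then $\bar w$ and some arrangement have a common subsequence of length at least $|\bar w|-58d$.*

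*Proof.* For the first claim, list the cliques of the items in the order of the arrangement. Unite each $K_2$ and $K_3$ with the frame clique in the same position. To each $K_4$ add the vertex shared by the preceding and following frame cliques. This gives $l$ bags of size $5$.

For the second claim, choose for each listed clique a bag containing it, its *home*. No bag contains two listed cliques of size at least $3$. So at most $d$ bags are not homes of such cliques; call them *spare*. *Match* a frame clique with an item clique if they have the same home and their sizes are $2$ and $3$ in some order. That home is exactly their union, and the two cliques represent the same bit.

Let $C_i,C_j,C_h$ be matched cliques of one chain, with $i<j<h$. The connected set $(C_j\cup\dots\cup C_h)\setminus C_i$ meets the homes of $C_j$ and $C_h$ and avoids that of $C_i$. So the home of $C_i$ is not the middle one of the three. By symmetry, neither is that of $C_h$. Thus the matched cliques of each chain appear in increasing or decreasing order. Those of different items do not interleave, since the home of a matched pair meets only one item. The matching therefore describes a common subsequence of $\bar w$ and an arrangement.

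Let $e$ and $f$ be the numbers of unmatched ones and zeros in $\bar w$. The items have the same numbers of unmatched ones and zeros. The home of an unmatched frame $K_2$ is either spare or the home of an unmatched frame $K_3$. These two kinds of bags hold at most four and two frame $K_2$'s, respectively. Hence $f\le4d+2e$.

The home of an unmatched item $K_2$ is spare or contains no frame vertex, since otherwise it would have six vertices. If $e'$ item $K_2$'s have homes without frame vertices, then $e\le2d+e'$.

Let $E$ be one of these $e'$ cliques. Its home comes, say, before all bags meeting the frame. Suppose its chain has matched triangles on both sides of $E$. The part of the chain from $E$ to the triangle with the later home must meet the earlier home, which is impossible. So one of the two runs of zeros next to $E$ is entirely unmatched. Each run has at least five zeros and lies next to at most two ones. Hence $f\ge5e'/2$.

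Together these give $5e'/2\le f\le8d+2e'$. So $e'\le16d$, $e\le18d$ and $f\le40d$. ∎

A satisfiable formula thus gives $\ell_4(G)\le l$. If $\ell_4(G)\le l+d$, then by Lemmas 3.1, 3.3 and 3.4 some assignment violates at most $464d/(\delta\lambda)$ clauses. For $d=0$ this proves the reduction correct. If every assignment violates $\rho\nu$ clauses, it gives $d=\Omega(\nu\lambda)=\Omega(l)$.

Adding a vertex adjacent to all others makes the graph connected and raises the width by one without changing the minimum length [4, Section 2]. With Observation 1.2 we obtain the following.

**Theorem 3.5.** *There is $\varepsilon>0$ such that approximating $\ell_k$ within a factor $1+\varepsilon$ is NP-hard for every fixed $k\ge4$, and on connected graphs for every fixed $k\ge5$. In both cases, a 3-CNF formula with $m$ clauses reduces in polynomial time to an instance of $\mathrm{LCPD}_k$ with $O(m\log m)$ vertices.* ∎

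## 4 $\mathrm{MLPD}_4$ for connected graphs

This section proves the following.

**Theorem 4.1.** *For a connected graph with $n$ vertices, a shortest path decomposition of width at most $4$ can be found, or shown not to exist, in time $2^{O(\sqrt n)}$.*

As in [4, 2], we compute a shortest path in a graph of states. The difficulty is to record which of the many small subgraphs hanging from the current bag have been processed. In [2] they are counted up to isomorphism. We show that, in a suitable optimal decomposition, almost every such subgraph affects the rest only through one integer and a bounded amount of further data. These integers sum to at most $n$, so their multiset has $2^{O(\sqrt n)}$ possible values.

Sections 4.1 and 4.2 produce the suitable decomposition. Section 4.3 extracts the integers, and Section 4.4 gives the algorithm.

### 4.1 Untangling path decompositions of width 3

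It is shown in [4] that at width $3$ components with at least three vertices need not be processed in parallel. We need a variant in which the first and last bags are prescribed.

Let $(Y_1,\dots,Y_q)$ be a path decomposition of a graph $F$, of width at most $3$ and without empty bags. Let $V(F)$ be partitioned into *strands*, with no edges between different strands. The nonempty sets $K\cap Y_t$ are the *traces* of the strand $K$. A bag contained in one strand is an *anchor*. We assume that:

- the traces of each strand lie in consecutive bags, and adjacent traces intersect;
- a strand with only one vertex meets only anchors;
- $Y_1$ and $Y_q$ are anchors of different strands.

**Lemma 4.2.** *$F$ has a path decomposition of width at most $3$ and length at most $q$, starting with $Y_1$ and ending with $Y_q$, with the following properties.*

(a) *Each bag is of one of three kinds. It is contained in a strand; or it is **joint**, meaning that it has two vertices from each of two strands; or it is contained in a strand except for one vertex, which lies in more than one bag.*

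(b) *Between any two joint bags meeting a strand $K$ there is a bag contained in $K$.*

(c) *A vertex that lay in only one bag still does.*

*Proof.* A *gap* is the possibly empty sequence of bags between two successive anchors. Traces in gaps have size $1$, $2$ or $3$. Give them weight $0$, $1/2$ or $1$, respectively. The total weight in a gap is at most its number of bags.

**Step 1: reducing the traces.** In each strand, apply two operations to the traces in gaps for as long as possible. Delete a trace contained in an adjacent trace, and replace two adjacent traces of size $2$ by their union. Neither operation increases the weight. Afterwards all traces in gaps have size $2$ or $3$, and a 2-trace shares exactly one vertex with each adjacent trace.

The remaining traces of one strand in one gap form a *run*. No run has two adjacent 2-traces. A run consisting of one 2-trace is a *single*. A run is *attached* if its strand contains one of the two anchors bounding the gap. Any other run covers a whole strand. We call it a *solo*, a *guest* or a *link* according as it has no, one, or several 2-traces.

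We use two further operations.

*Compressing.* Suppose a run other than a single has $a$ 3-traces and $j$ 2-traces. Unite 2-traces with distinct adjacent 3-traces, obtaining sets of size $4$. This leaves $a$ sets if $j\le1$, and at most $a+1$ sets if $j\ge2$. In both cases their number is at most the weight of the run.

*Joining.* Let a 2-trace $x$ form a bag by itself, and take a guest with 2-trace $y$. Replace the bag $x$ by the traces of the guest, with $x\cup y$ in place of $y$. To the traces before $y$ add the vertex that $x$ shares with the preceding trace of its strand, if there is one. Treat the traces after $y$ symmetrically. This adds one bag for each 3-trace of the guest.

**Step 2: rewriting the gaps.** Keep the anchors. In each gap write its attached runs one after the other, starting with that of the left anchor, and compress those that are not singles. If there are two singles, unite them into one bag. If there is exactly one and the gap has a guest, join one guest to it.

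Group the other guests of the gap into *couples*. If one is left over, treat it as a solo. Set aside the solos, links and couples. Reserve for a solo one bag per trace. Reserve for a link or a couple one bag per 3-trace and one more bag.

The number of bags written and reserved for a gap exceeds its weight by at most $1/2$. Indeed, an excess comes only from a lone single in a gap without guests, or from a leftover guest. As the original number of bags is an integer, it is not exceeded.

**Step 3: placing the rest.** Some gap lies between anchors of different strands. Suppose first that its attached runs are not both singles. Then two consecutive bags are disjoint, at the point where the first strand gives way to the second. Insert there, one after another, everything set aside from all gaps. Write solos unchanged and links compressed. For a couple, write one guest and join the other to its 2-trace. Only reserved bags are used.

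Otherwise the gap consists of one bag $x\cup y$, where $x$ ends one strand and $y$ starts the next. There are three cases.

- If a couple was set aside, split the bag into $x$ and $y$, and join one guest to each.
- If not, but a link was set aside, split the bag in the same way. Put the first 2-trace of the link into the bag of $x$, and treat its earlier traces as in joining. Write its later traces between this bag and $y$, uniting each 2-trace with the preceding 3-trace.
- If only solos were set aside, insert them just before $x\cup y$. Add to each of their traces the vertex that $x$ shares with the left anchor.

Each case uses only reserved bags. The first two create two consecutive disjoint bags, between which we insert everything else as before.

Within each strand we have only united adjacent reduced traces, or inserted their intersection between them. So the result is a path decomposition, and (a) and (c) hold by construction. Each run contributes to at most one joint bag, and two runs of a strand are separated by an anchor of that strand. This gives (b). ∎

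### 4.2 Tidy path decompositions

From now on $G$ is connected and decompositions have width at most $4$. Put $\theta=\lceil\sqrt n\,\rceil$, and let $D$ be the set of vertices of degree at least $\theta+5$.

A *piece* is a component $H$ of $G-D$ with $|H|\le\theta$ and $N(H)\ne\emptyset$. It is a *branch* if $|H|\ge2$. A *leaf of* $s\in D$ is a neighbor of $s$ of degree one. A *bundle* $B$ consists of a branch $H$ and, if $N(H)=\{s\}$, possibly some leaves of $s$. Thus $N(B)=N(H)$.

Let $N(B)=\{s\}$. A bag is *crowded* for $B$ if it contains $s$, at least two vertices of $B$, and, outside $B\cup\{s\}$, either two vertices or a leaf of $s$. The bundle is *good* if the following hold.

**(T1)** Every crowded bag has exactly two vertices of $B$.

**(T2)** Either no bag contains $s$ and four vertices of $B$, or between any two crowded bags there is a bag contained in $B\cup\{s\}$.

A decomposition is *tidy* if for every $s\in D$ each leaf of $s$ lies in only one bag, and all but at most two branches with neighborhood $\{s\}$ extend to pairwise disjoint good bundles.

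**Lemma 4.3.** *If $\ell_4(G)<\infty$, then some shortest decomposition is tidy.*

*Proof.* Start with a shortest decomposition in which each leaf of a vertex of $D$ lies in only one bag. We treat the vertices $s\in D$ one at a time. Call a bag *pure* for a branch $H$ with $N(H)=\{s\}$ if it meets $H$ and consists of $s$ and four vertices, each of which is in $H$ or is a leaf of $s$. A branch without a pure bag is itself a good bundle. So there is nothing to do if no bag is pure.

Otherwise let the first and last pure bags belong to $H'$ and $H''$. Call the bags from the one to the other the *window*. All of them contain $s$. If $H'=H''$, this branch meets every bag of the window. Then no other branch has a pure bag, and again there is nothing to do.

Let $H'\ne H''$, and remove $s$ from the window. No bag becomes empty, because the decomposition is shortest. Each component of $G-s$ that meets the window and is not a leaf of $s$ defines a strand, namely its vertices in the window. Add each leaf of $s$ in the window to one such strand that meets its bag. If there is none, let the leaves in that bag form a strand.

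Apply Lemma 4.2 and put $s$ back into every bag. The end bags of the window are unchanged, so we again have a shortest decomposition of $G$. By (c), each leaf still lies in one bag.

Consider a branch with neighborhood $\{s\}$ other than $H'$ and $H''$. It avoids both end bags. If it lies outside the window, it has no pure bag. If it lies inside, take its strand as its bundle. By (a), only joint bags are crowded for this bundle. So (T1) holds, and (b) gives (T2).

Finally, let $s'\in D\setminus\{s\}$. If $s'$ occurs in the window, it occurs only there, since it avoids the end bags. Then all its bags contain $s$, and no branch with neighborhood $\{s'\}$ has a pure bag. Otherwise the bags containing $s'$ are unchanged. In both cases, the condition for $s'$ is not destroyed. ∎

### 4.3 Plans

A *shape* is a sequence $\sigma=(c_0,\dots,c_j)$ with $j\ge0$, entries in $\{2,3,4\}$, and $c_1=\dots=c_{j-1}$. There are at most $27$ shapes for each $j$.

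A *route* of shape $\sigma$ for a bundle $B$ is a path decomposition of $G[B]$ with $j$ *marked* bags. Each marked bag must have at most two vertices and share at most one with each adjacent bag. The marked bags divide the others into $j+1$ possibly empty *stretches*, whose bags must have size at most $c_0,\dots,c_j$, respectively. The *cost* of a route is its number of unmarked bags. The stretches and marked bags, in their alternating order, are the $2j+1$ *steps* of the shape.

A *plan* consists of:

- pairwise disjoint bundles, each with a shape;
- a path decomposition $(Q_1,\dots,Q_p)$ of the *skeleton*, which is $G$ without these bundles;
- for each bundle, a strictly increasing assignment of its steps to the *moves* $1,\dots,p$.

The *load* of a bundle at move $i$ is $2$ if one of its marked bags is assigned to $i$, and $c_h$ if its stretch number $h$ is. It is $1$ at the other moves between its first and last steps, and $0$ elsewhere. We require the following, with $Q_0=\emptyset$.

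**(P1)** A move $i$ that receives a stretch receives no other step, and $Q_i\subseteq Q_{i-1}$. Such a move is *free*. All other moves are *paid*.

**(P2)** $N(B)\subseteq Q_i$ whenever $B$ has positive load at move $i$.

**(P3)** The sum of $|Q_i|$ and all loads at move $i$ is at most $5$.

The *cost* of a plan is the number of paid moves plus, for each bundle, the least cost of a route of its shape ($\infty$ if there is none). Conditions (P1)–(P3) depend on a bundle only through its neighborhood and its shape.

**Lemma 4.4.** *A plan of cost $l$, together with cheapest routes, yields a decomposition of $G$ of length $l$.*

*Proof.* Between two consecutive steps, the executed and unexecuted parts of a route share at most one vertex, because one of the two steps is a marked bag. Say that the bundle *holds* this vertex.

For a paid move $i$, write one bag consisting of $Q_i$, the marked bags assigned to $i$, and the vertices held by the other bundles. For a free move $i$, write the bags of its stretch, each united with $Q_i$ and the vertices held by the other bundles.

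This gives $l$ bags, of size at most $5$ by (P3). Every vertex occupies consecutive bags. The routes cover the bundles, and by (P2) the edges leaving bundles are covered. By (P1), the paid moves alone cover the skeleton, so empty stretches do no harm. ∎

**Lemma 4.5.** *If $\ell_4(G)<\infty$, there is a plan of cost at most $\ell_4(G)$ with at most $n$ marked steps in total, whose skeleton contains at most ten branches with any given neighborhood.*

*Proof.* Among the shortest tidy decompositions choose $(X_1,\dots,X_l)$ with $\sum_t|X_t|$ minimum, in the spirit of the clean decompositions of [4]. Deleting a vertex from a bag preserves tidiness as long as the result is a decomposition. Hence:

$(*)$ If $\alpha(v)<\beta(v)$, then $v$ has a neighbor $u$ with $\beta(u)=\alpha(v)$ and a neighbor $u'$ with $\alpha(u')=\beta(v)$.

**Bundles.** Call a branch $H$ *inner* if $\alpha(v)<\alpha(H)$ and $\beta(H)<\beta(v)$ for all $v\in N(H)$. For a set $S$, put $a=\max_{v\in S}\alpha(v)$ and $b=\min_{v\in S}\beta(v)$. A branch with neighborhood $S$ satisfies $\beta(H)\ge a$ and $\alpha(H)\le b$. So it is inner unless it meets $X_a$ or $X_b$. Both bags contain a vertex of $S$, so at most eight such branches are not inner.

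The bundles of our plan are the inner branches with at least two neighbors, and those good bundles given by tidiness whose branches are inner. This leaves at most ten branches for each neighborhood. Remove from each bundle the leaves whose bags do not meet its branch. This preserves (T1) and (T2). Now the bags meeting a bundle $B$ are consecutive, and
$$X_t\cap B\ne\emptyset\quad\Longrightarrow\quad N(B)\subseteq X_{t-1}\cap X_t\cap X_{t+1}.\tag{1}$$

**Routes.** Let $R$ be the skeleton. Call $R$ and the bundles *parts*. A part *works* at time $t$ if it has a vertex $v$ with $\alpha(v)=t$. It then also has a vertex $u$ with $\beta(u)=t$. Indeed, take $v$ itself or the neighbor given by $(*)$, which by (1) lies in the same part. A working bundle has at least two vertices in $X_t$, because its branch meets $X_t$ and has no isolated vertex.

Some part works at every time, since the decomposition is shortest. Call $t$ a *main* time if the skeleton works or at least two bundles work. The route of $B$ consists of the sets $B\cap X_t$ at the times when $B$ works. Those at main times are marked.

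Consider a marked bag at time $t$. It contains a vertex appearing for the first time and one appearing for the last time, so it is contained in neither adjacent bag of the route. Another part works at time $t$, so there are $y,y'\notin B$ with $\alpha(y)=t=\beta(y')$. By (1), neither is in $N(B)$.

If $|N(B)|\ge2$, this forces $|B\cap X_t|=2$. Suppose $N(B)=\{s\}$. If $y$ is the only vertex of $X_t$ outside $B\cup\{s\}$, then $y=y'$ lies only in $X_t$, and so it is a leaf of $s$. Thus $X_t$ is always crowded, and (T1) gives $|B\cap X_t|=2$. The marked bags therefore meet the requirements of a route. There are at most $n$ of them, since each introduces a vertex.

**Moves.** Each main time $t$ gives a paid move with set $R\cap X_t$, to which we assign the marked bags of that time. Each stretch of $B$ will be placed just before or just after a time $t$ with $X_t\cap B\neq\emptyset$. It gives a free move with set $R\cap X_{t-1}\cap X_t$ or $R\cap X_t\cap X_{t+1}$, respectively. Moves placed after $t$ precede those placed before $t+1$.

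Skeleton vertices first and last appear only at main times. So these sets form a path decomposition of $R$ satisfying (P1). Condition (P2) follows from (1). A bundle with positive load at a move belonging to time $t$ meets $X_t$. Hence (P3) holds at paid moves.

For the same reason, at a stretch of $B$ placed next to time $t$, the skeleton and the other bundles contribute at most $|X_t\setminus B|$. If $B$ has a marked bag at time $t$, they contribute at most $2$. Indeed, $|X_t\setminus B|=3$, and either the skeleton works and loses a vertex in the intersection, or another bundle has two vertices in $X_t$ but load at most $1$.

We now place the stretches of a bundle $B$ with $j$ marked bags and choose its shape.

- If $j=0$, let $c_0$ be the largest size of a bag of the route. Place the stretch next to a time at which this size is attained.
- If $j\ge1$ and no bag has four vertices of $B$, let all $c_h=3$. Place the first stretch just before the first marked bag, and every other stretch just after the preceding marked bag.
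- Otherwise $N(B)=\{s\}$ for some $s$. By (T2), between any two consecutive marked bags there is a time $t$ with $X_t\subseteq B\cup\{s\}$. Place the stretch between them next to that time, with $c_h=4$. If the first or last stretch has a bag of size $4$, place it next to the time of that bag, with $c_h=4$. If not, place it next to its adjacent marked bag, with $c_h=3$.

In every case we obtain a shape, and (P3) holds. At each time that is not main, exactly one bundle works and receives one unmarked bag. The cost of the plan is therefore at most $l$. ∎

### 4.4 Finding a cheapest plan

Let $\mathcal M$ be the family of multisets of at most $n$ shapes with at most $n$ marked steps in total. The number of partitions of an integer $m$ is $2^{O(\sqrt m)}$ [8], and there are at most $27$ shapes for each $j$. Hence $|\mathcal M|=2^{O(\sqrt n)}$.

Let $\mathcal U$ be a set of pieces with a common neighborhood, and let $\mu\in\mathcal M$. Define $\operatorname{cost}(\mathcal U,\mu)$ as the least total cost of routes, over all ways to partition $\mathcal U$ into bundles and give them shapes forming the multiset $\mu$. It is $\infty$ if there is no such way.

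**Lemma 4.6.** *The value $\operatorname{cost}(\mathcal U,\mu)$, with optimal bundles and routes, can be computed in time $2^{O(\sqrt n)}$.*

*Proof.* For one branch, a given number of leaves and a given shape, build a cheapest route bag by bag. It suffices to record the current bag, whether it is marked, the set of branch vertices used, and the numbers of leaves and marks used. This gives $2^\theta n^{O(1)}$ states. Then process the branches of $\mathcal U$ in a fixed order, recording the submultiset of $\mu$ and the number of leaves used so far. ∎

*Proof of Theorem 4.1.* We build a plan move by move. The bundles with neighborhood $S$ are chosen only when the first vertex of $S$ is dropped. A *state* consists of:

- the current set $Q$;
- the set $U\supseteq Q$ of vertices accounted for so far;
- at most four *records* $(S,\sigma,h)$, giving the neighborhood, shape and last executed step of each unfinished bundle;
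- for each nonempty $S\subseteq Q$, the multiset $\mu_S\in\mathcal M$ of the shapes started so far with neighborhood $S$.

In the initial state everything is empty. A transition chooses the next set $Q'$ and does the following.

1. For each $S\subseteq Q$ with $S\not\subseteq Q'$, require that no record has neighborhood $S$. Let $\mathcal U$ consist of the pieces with neighborhood $S$ that are disjoint from $U$. Pay $\operatorname{cost}(\mathcal U,\mu_S)$, add these pieces to $U$, and discard $\mu_S$.
2. Require $N(Q\setminus Q')\subseteq U$ and $Q'\cap U\subseteq Q$. Then add $Q'$ to $U$.
3. Choose the steps of this move, subject to (P1)–(P3), and update the records. The first step of a new bundle adds its shape to the corresponding $\mu_S$. Pay $1$ if the move is paid.

A path ends by performing 1 and 2 with $Q'=\emptyset$, after which we require $U=V(G)$.

Every such path defines a plan of at most the same cost. Its bundles are those chosen in 1, and the conditions in 2 make the sets $Q$ a path decomposition of the remaining vertices.

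Conversely, the plan of Lemma 4.5 defines a path of at most the same cost. When the first vertex of $S$ is dropped, every skeleton piece with neighborhood $S$ has already been entered, since it contains a neighbor of that vertex. By (P2), all bundles with neighborhood $S$ are finished. So $\mathcal U$ consists exactly of the pieces of these bundles.

It remains to bound the number of sets $U$ that this path may need for a given $Q$. By 2, the set $U\setminus Q$ is a union of components of $G-Q$. For $Q\neq\emptyset$ these components are of three kinds.

- At most $\theta$ have more than $\theta$ vertices.
- At most $5(\theta+4)$ have a neighbor in $Q\setminus D$.
- Any other has all degrees at most $\theta+4$ and all its neighbors in $D$. It is thus a piece with some neighborhood $S\subseteq Q$.

The first two kinds give $2^{O(\sqrt n)}$ choices. For $S\subseteq Q$, the pieces in $U$ with neighborhood $S$ belong to the skeleton, so at most ten of them are branches. The one-vertex pieces with neighborhood $S$ can be permuted by automorphisms of $G$. We may therefore assume that those in the skeleton enter in a fixed order, so that only their number matters. The third kind thus gives $n^{O(1)}$ choices.

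We keep only the states of this form. There are $2^{O(\sqrt n)}$ of them, each with polynomially many transitions, whose costs are given by Lemma 4.6. By Lemmas 4.4 and 4.5, a cheapest path yields a decomposition of length $\ell_4(G)$, and no path of finite cost exists if $\ell_4(G)=\infty$. ∎

## 5 Conclusions and open problems

Together with the algorithm of [4], Theorem 2.7 places the boundary between the polynomial and the NP-hard cases between $k=3$ and $k=4$ for general graphs, connected graphs and trees alike. Connectivity nevertheless helps at $k=4$, where it permits a running time of $2^{O(\sqrt n)}$. Some questions remain.

- Does $\mathrm{MLPD}_4$ admit a polynomial-time approximation scheme on connected graphs? Theorem 3.5 does not cover this case.
- Does Theorem 3.5 hold for trees when $k\ge5$?
- Deleting redundant bags from any decomposition of width $k$ gives a $(k+1)$-approximation, since at most $n$ bags remain and at least $n/(k+1)$ are needed. What is the best ratio achievable in polynomial time?
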